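# A short proof of the Bolsinov–Izosimov non-degeneracy criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov and Izosimov proved that a singular point of a bi-Hamiltonian system is non-degenerate if and only if the Poisson pencil is diagonalizable at that point and all its linearizations are non-degenerate. They also computed the Williamson type. We give a short, self-contained proof of both statements. Each flow that fixes the point determines a rational solution $s(t)$ of $P_t(x)s(t)=0$, and its linearization acts on $\ker P_\lambda(x)$ as $\operatorname{ad}s(\lambda)$. The main step of the proof then becomes Lagrange interpolation. We use no Jordan–Kronecker normal form, recursion operators, central extensions or classification of Lie algebras.

## 1. The theorem

We use the definitions of [BI]. Let $\Pi=\{P_t=P_0+tP_\infty\}$, $t\in\mathbb C\cup\{\infty\}$, be a pencil of compatible Poisson structures on a smooth real manifold $M$. Its rank is $2n=\max_{t,y}\operatorname{rank}P_t(y)$, and its corank is $k=\dim M-2n$.

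Fix $x\in M$ and $\alpha\in\mathbb R\cup\{\infty\}$ with $\operatorname{rank}P_\alpha(x)=2n$. Let $(O,\omega)$ be the symplectic leaf of $P_\alpha$ through $x$. The *spectrum* at $x$ is the finite set
$$\Lambda=\{\lambda:\operatorname{rank}P_\lambda(x)<2n\}.$$

**The integrals.** Take a neighbourhood $U$ of $x$ and an infinite set $I$ of real parameters such that each $P_\nu$, $\nu\in I$, has rank $2n$ and $k$ independent Casimir functions throughout $U$. Let $\mathcal F$ be the linear span of the Casimir functions on $U$ of these brackets. In [BI], $I$ is a small interval.

**Non-degeneracy.** Let $W\subset T_xO$ consist of the values at $x$ of the fields $P_\alpha\,df$, $f\in\mathcal F$. This space is isotropic (see Lemma 1). The family is *complete at $x$* if $\dim W=n$. Otherwise $x$ is *singular*.

The linearizations of those fields that vanish at $x$ act on $W^\omega/W$, where $W^\omega$ is the $\omega$-orthogonal complement of $W$. The point $x$ is *non-degenerate* if these operators form a Cartan subalgebra of $\mathfrak{sp}(W^\omega/W)$. Its *type* $(k_e,k_h,k_f)$ counts the imaginary pairs, real pairs and complex quadruples among the eigenvalues of a generic element of this subalgebra. We count non-singular points as non-degenerate of type $(0,0,0)$.

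**Linear pencils.** A Lie algebra $\mathfrak g$ with a 2-cocycle $A$ defines the pencil
$$\langle y,[\xi,\eta]\rangle+tA(\xi,\eta),\qquad y\in\mathfrak g^*.$$
This pencil is called *non-degenerate* if:

- (i) $A$ is *regular*, meaning that the rank of the pencil equals $\operatorname{rank}A$;
- (ii) its family of integrals, defined near $0$, is complete on a dense subset of the symplectic leaf of $A$ through $0$;
- (iii) $0$ is a non-degenerate point of this family on that leaf.

The type of the pencil is the type of the point $0$. If $\mathfrak g$ is complex, the integrals are holomorphic. The singularity is then regarded as purely focus-focus, of type $(0,0,\frac12\operatorname{rank}_{\mathbb C}A)$.

**Linearizations.** For $\lambda\in\Lambda$, the space $\mathfrak g_\lambda=\ker P_\lambda(x)$ is a Lie algebra under
$$[df(x),dg(x)]=d\{f,g\}_\lambda(x).$$
It is real if $\lambda\in\mathbb R\cup\{\infty\}$ and complex otherwise. Compatibility of the brackets, evaluated at $x$, says that $A_\lambda=P_\alpha(x)|_{\mathfrak g_\lambda}$ is a 2-cocycle. Any $P_\beta$ with $\beta\ne\lambda$ gives the same cocycle up to a non-zero factor.

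The linear pencil of $(\mathfrak g_\lambda,A_\lambda)$ is the *$\lambda$-linearization* $d_\lambda\Pi(x)$. The pencil $\Pi$ is *diagonalizable at $x$* if $\dim\ker A_\lambda=k$ for all $\lambda\in\Lambda$.

**Theorem** ([BI, Theorems 3 and 4]). *The point $x$ is non-degenerate for $\mathcal F|_O$ if and only if*

1. *$\Pi$ is diagonalizable at $x$, and*
2. *$d_\lambda\Pi(x)$ is non-degenerate for every $\lambda\in\Lambda$.*

*In that case the type of $x$ is the sum of the types of the $d_\lambda\Pi(x)$, $\lambda\in\Lambda$, where each pair of non-real conjugate values is counted once.*

## 2. Previous work and what is new

Bolsinov [B] showed that $x$ is singular exactly when $\Lambda\neq\emptyset$. Bolsinov and Oshemkov [BO] began the systematic study of these singularities. The theorem above is due to Bolsinov and Izosimov, and their proof [BI, §4] is the only one I know for the general statement. Izosimov [I1] used the same method for a stability theorem at points of rank zero. In [I2] he treated polynomial matrix systems by a different method, using residues on the spectral curve.

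The contribution of this paper is the proof. It replaces four parts of the argument in [BI].

| Step | In [BI] | Here |
|---|---|---|
| Linear algebra at $x$ | Jordan–Kronecker theorem and recursion operators (§4.1) | Rank–nullity and one determinant |
| Separating the points of $\Lambda$ | A limit of Casimirs in the parameter, invariance under multiplication by recursion operators, and spectral projectors (§§4.3, 4.6) | Multiplication by a scalar rational function |
| Non-real spectrum | Real and complex bi-symplectic Lie algebras (§4.6) | No separate case until the type is computed |
| Regularity of $A_\lambda$ | Central extensions and the classification of non-degenerate linear pencils (§§4.4, 4.5, 4.7, 4.8) | A skew $3\times3$ matrix has rank at most $2$ |

The main new arguments are the interpolation in Lemma 2(c) and the $3\times3$ blocks in Lemma 3.

Some ingredients are known. The identity $P_tL=W$ in Lemma 1 goes back to Bolsinov; see the elementary account in [PY, Appendix A]. The use of transposed linearizations on $L^\perp/L$, formula (2) and Lemma 2(a),(b) come from [BI, §§4.2–4.3]. All of these are proved below. Beyond basic Poisson geometry, the only outside fact we use is the standard description of the Cartan subalgebras of $\mathfrak{sp}$.

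The proof works for any infinite $I$ and does not assume that the pencil is Kronecker. It also gives the algebraic criterion for linear pencils [BI, Theorem 6], which is Lemma 3 in different words. The classification in [BI, Theorems 7 and 8] is a separate result, which we neither use nor reprove.

## 3. Conventions

Choose a real basis of the pencil so that $\alpha=\infty$, and write $B=P_\infty$. This only rescales and relabels the brackets, so the statement is unchanged. Casimirs of $B$ have zero Hamiltonian field on $O$, so we may remove $\infty$ from $I$. Now $I$ and $\Lambda$ are disjoint subsets of $\mathbb C$.

We complexify all vector spaces, including $\mathcal F$ and $W$, without changing notation. Put $V=T_x^*M\otimes\mathbb C$. On $V$, the symbol $P_t$ means $P_t(x)$, viewed either as a form or as the map $\xi\mapsto P_t(\xi,\cdot)$. Put $K_t=\ker P_t\subset V$. For finite $t$ and $\nu$,
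$$P_t\xi=(t-\nu)B\xi\qquad(\xi\in K_\nu).\tag{1}$$

We recall the standard facts about Cartan subalgebras. Let $E$ be a complex symplectic space of dimension $2m$. A subspace of $\mathfrak{sp}(E)$ is a Cartan subalgebra exactly when, in some symplectic basis $e_{\pm1},\dots,e_{\pm m}$, it consists of all the operators
$$e_{\pm i}\mapsto\pm c_ie_{\pm i},\qquad (c_1,\dots,c_m)\in\mathbb C^m.$$
We call such a basis *adapted*. A real subalgebra is Cartan exactly when its complexification is. Its type is determined by how complex conjugation permutes the lines $\mathbb Ce_{\pm i}$, so it can be read from any real element with simple spectrum.

Sections 4 and 5 apply verbatim to holomorphic pencils, with no complexification needed. We use this for complex linear pencils in Section 6.

## 4. Linear algebra at the point

Put
$$L=\{df(x):f\in\mathcal F\}=\sum_{\nu\in I}K_\nu,\qquad \mathfrak h_t=K_t\cap L.$$
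Then $W=BL$. Let $L^\perp\subset V$ be the annihilator of $W$.

**Lemma 1.**

(a) *For every $t\in\mathbb C\cup\{\infty\}$ we have $P_tL=W$, $\dim\mathfrak h_t=k$ and $K_t\subset L^\perp$. In particular, $L\subset L^\perp$.*

(b) *Each $P_t$ induces a form on $E=L^\perp/L$, with kernel $E_t=K_t/\mathfrak h_t$. Thus $E_t\ne0$ exactly when $t\in\Lambda$, and $B$ is symplectic on $E$.*

(c) *$\Pi$ is diagonalizable at $x$ if and only if $B$ is non-degenerate on every $E_\lambda$, $\lambda\in\Lambda$. In that case $\ker A_\lambda=\mathfrak h_\lambda$, and $E=\bigoplus_{\lambda\in\Lambda}E_\lambda$ is a $B$-orthogonal direct sum.*

*Proof.* (a) Choose a finite set $J\subset I$ with $L=\sum_{\nu\in J}K_\nu$. By (1), $P_tL\subset W$ for all $t$, with equality for $t\notin J$. For $t\in I$ we have $K_t\subset L$, so $\dim P_tL=\dim L-k$. Taking $t\in I\setminus J$ gives $\dim W=\dim L-k$. Hence $P_tL=W$ for $t\in J$ as well, and rank–nullity gives $\dim\mathfrak h_t=k$ for all $t$. By skew-symmetry, $K_t$ annihilates $P_tL=W$.

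(b) The form descends to $E$ because $L^\perp$ annihilates $P_tL=W$. Moreover,
$$P_t(\xi,L^\perp)=0\iff P_t\xi\in W=P_tL\iff\xi\in K_t+L.$$

(c) By (a), $\mathfrak h_\lambda$ is a $k$-dimensional subspace of $\ker A_\lambda$. So $\dim\ker A_\lambda=k$ means that $\ker A_\lambda=\mathfrak h_\lambda$, that is, $B$ is non-degenerate on $E_\lambda$.

Suppose this holds for all $\lambda\in\Lambda$. The spaces $E_\lambda$ are pairwise $B$-orthogonal, since $(\lambda-\mu)B=P_\lambda-P_\mu$. Hence $E=E'\oplus\bigoplus E_\lambda$, where $E'$ is the $B$-orthogonal complement of their sum. By (1), this decomposition is orthogonal for every $P_t$.

If $E'\ne0$, the polynomial $\det(P_t|_{E'})$ has positive degree, because $B|_{E'}$ is non-degenerate. A root $t$ gives a non-zero vector in $E'\cap E_t$. But this intersection is zero, so $E'=0$. ∎

We record three consequences.

**Involution.** The proof of (a) works at every point of $U$. So $\mathcal F$ is commutative for every bracket of the pencil. In particular, $\mathfrak h_\lambda$ is an abelian subalgebra of $K_\lambda=\mathfrak g_\lambda$, and it acts on $E_\lambda$ by $\operatorname{ad}$.

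**Completeness.** By (a), $\ker B\subset L$. Hence $B$ identifies $E$ with $W^\omega/W$. By (b) and (c), $E=0$ exactly when $\Lambda=\emptyset$. This is Bolsinov's criterion: $\mathcal F$ is complete at $x$ if and only if the spectrum is empty.

**Non-degeneracy in terms of $E$.** Suppose that $f\in\mathcal F$ and that $X_f=B\,df$ vanishes at $x$. The transpose of the linearization of $X_f$ is
$$D_f:V\to V,\qquad D_f(dg(x))=d(X_fg)(x).$$
It kills $L$ by involution, and it is skew for $B$ because $X_f$ preserves $B$. So it acts on $E$, and $B$ intertwines it with minus the linearization of $X_f$.

Let $\mathfrak a\subset\mathfrak{sp}(E,B)$ be the space of all operators obtained in this way. Then $x$ is non-degenerate exactly when $\mathfrak a$ is a Cartan subalgebra, and the type of $x$ is read from the real elements of $\mathfrak a$.

## 5. Interpolation

**Lemma 2.**

(a) *Every $D\in\mathfrak a$ is skew for all the forms $P_t$.*

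(b) *For every $D\in\mathfrak a$ there are $\xi_\lambda\in\mathfrak h_\lambda$, $\lambda\in\Lambda$, such that $D$ acts on $E_\lambda$ as $\operatorname{ad}\xi_\lambda$.*

(c) *Every tuple $(\xi_\lambda)\in\prod_{\lambda\in\Lambda}\mathfrak h_\lambda$ occurs in this way.*

*Proof.* Let $f=\sum f_\nu$ be a finite sum, where $f_\nu$ is a Casimir of $P_\nu$ and $\nu\in I$. Applying (1) at each point of $U$ gives
$$X_f=P_t\,dF_t,\qquad\text{where } F_t=\sum_\nu\frac{f_\nu}{t-\nu},\tag{2}$$
for all $t\in\mathbb C$ other than the $\nu$ in the sum. Thus $X_f$ is Hamiltonian for all but finitely many $P_t$. By linearity it preserves every $P_t$, which proves (a).

Put $s(t)=dF_t(x)\in L$. By (2), $X_f$ vanishes at $x$ exactly when
$$P_t\,s(t)\equiv0.\tag{3}$$
In that case $s(\lambda)\in\mathfrak h_\lambda$ for each $\lambda\in\Lambda$. For $dg(x)\in K_\lambda$, formula (2) gives
$$D_f(dg(x))=d\{F_\lambda,g\}_\lambda(x)=[s(\lambda),dg(x)].$$
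This proves (b), with $\xi_\lambda=s(\lambda)$.

For (c), call a $V$-valued rational function $s(t)$ *admissible* if it satisfies (3), vanishes at infinity, and has only simple poles, all lying in $I$. Every admissible function comes from some $f\in\mathcal F$. Indeed, expand it in partial fractions as $s=\sum\eta_\nu/(t-\nu)$. The residue of (3) at $\nu$ reads $P_\nu\eta_\nu=0$, so $\eta_\nu=df_\nu(x)$ for a Casimir $f_\nu$ of $P_\nu$.

By linearity, it remains to solve the following problem. Given $\lambda\in\Lambda$ and $\xi\in\mathfrak h_\lambda$, find an admissible function that equals $\xi$ at $\lambda$ and vanishes on the rest of $\Lambda$.

Since $\xi\in L$, we can write $\xi=\sum_{\nu\in J}\eta_\nu/(\lambda-\nu)$ with $J\subset I$ finite and $\eta_\nu\in K_\nu$. Put
$$s_0(t)=\sum_{\nu\in J}\frac{\eta_\nu}{t-\nu}.$$
By (1), $P_ts_0(t)$ is independent of $t$. At $t=\lambda$ it equals $P_\lambda\xi=0$. So $s_0$ is admissible and $s_0(\lambda)=\xi$.

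Now choose distinct points $\nu_\mu\in I\setminus J$, one for each $\mu\in\Lambda\setminus\{\lambda\}$, and put
$$q(t)=\prod_{\mu\in\Lambda\setminus\{\lambda\}}\frac{t-\mu}{t-\nu_\mu}.$$
The function $q(t)s_0(t)/q(\lambda)$ is admissible and has the required values. ∎

## 6. Linear pencils

**Lemma 3.** *Let $A\ne0$ be a 2-cocycle on a real or complex Lie algebra $\mathfrak g$, and let $\mathfrak h=\ker A$. The linear pencil of $(\mathfrak g,A)$ is non-degenerate if and only if $\mathfrak h$ is abelian and $\operatorname{ad}\mathfrak h$ is a Cartan subalgebra of $\mathfrak{sp}(\mathfrak g/\mathfrak h,A)$. In the real case, the type of the pencil is the type of this subalgebra.*

*Proof.* If $A$ is regular, Sections 4 and 5 apply at $0\in\mathfrak g^*$, where $P_t(0)=tA$. There we have
$$\Lambda=\{0\},\qquad\mathfrak g_0=\mathfrak g,\qquad L=\mathfrak h_0=\mathfrak h,\qquad E=E_0=\mathfrak g/\mathfrak h.$$
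So $\mathfrak h$ is abelian, and $\mathfrak a=\operatorname{ad}\mathfrak h$ by Lemma 2. It therefore remains only to show that the algebraic condition implies (i) and (ii) of Section 1.

Assume the condition, and complexify $\mathfrak g$ if it is real. Take an adapted basis $e_{\pm1},\dots,e_{\pm m}$ of $\mathfrak g/\mathfrak h$. Choose $h_i\in\mathfrak h$ acting on $e_{\pm j}$ by $\pm\delta_{ij}$, and put $h=\sum_i(2i-1)h_i$.

The operator $\operatorname{ad}h$ vanishes on $\mathfrak h$ and has the simple eigenvalues $\pm1,\pm3,\dots,\pm(2m-1)$ on $\mathfrak g/\mathfrak h$. So the $e_{\pm i}$ lift to eigenvectors in $\mathfrak g$, which we denote by the same letters. Since $\mathfrak h$ commutes with $h$, it preserves each line $\mathbb Ce_{\pm i}$ and acts on it as it does in the quotient. Hence the kernel $\mathfrak z$ of the action of $\mathfrak h$ on $\mathfrak g/\mathfrak h$ is central in $\mathfrak g$. As a vector space,
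$$\mathfrak g=\mathfrak z\oplus S_1\oplus\dots\oplus S_m,\qquad S_i=\operatorname{span}(h_i,e_i,e_{-i}).$$

For $i\ne j$ and any choice of signs, $[e_{\pm i},e_{\pm j}]=0$, because $\operatorname{ad}h$ has no non-zero even eigenvalue. Thus $[S_i,S_j]=0$. Also $A(S_i,S_j)=0$, because the basis is symplectic.

Every form $\langle y,[\cdot,\cdot]\rangle+tA$ is therefore block diagonal, with a zero block on $\mathfrak z$ and $m$ skew blocks of size $3\times3$. Its rank is at most $2m=\operatorname{rank}A$. This proves (i).

The $(h_i,e_i)$ entry of the $i$-th block is $\langle y,e_i\rangle$, for every finite $t$. If all these entries are non-zero, every block has rank $2$, so the spectrum at $y$ is empty and the family is complete at $y$. The leaf of $A$ through $0$ is the annihilator of $\mathfrak h$. Since $e_i\notin\mathfrak h$, such points $y$ are dense in it. This proves (ii). ∎

## 7. Proof of the theorem

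**Sufficiency.** Assume conditions 1 and 2. By Lemma 1(c), $E=\bigoplus E_\lambda$ is an orthogonal sum and $\mathfrak h_\lambda=\ker A_\lambda$. By Lemma 2(b),(c),
$$\mathfrak a=\bigoplus_{\lambda\in\Lambda}(\operatorname{ad}\mathfrak h_\lambda)|_{E_\lambda}.$$
By Lemma 3, each summand is a Cartan subalgebra of $\mathfrak{sp}(E_\lambda)$. The union of their adapted bases is adapted to $\mathfrak a$, so $\mathfrak a$ is a Cartan subalgebra.

**Necessity.** Assume that $\mathfrak a$ is a Cartan subalgebra, with adapted basis $e_{\pm i}$. By Lemma 2(a), all the operators $e_{\pm i}\mapsto\pm c_ie_{\pm i}$ are skew for $P_t$. Hence $P_t(e_a,e_b)=0$ unless $b=-a$. The remaining entries are
$$P_t(e_i,e_{-i})=t-\lambda_i,\qquad\text{where }\lambda_i=-P_0(e_i,e_{-i}).$$
So $E_\lambda$ is spanned by the pairs $e_{\pm i}$ with $\lambda_i=\lambda$. It follows that $B$ is non-degenerate on $E_\lambda$ and that $\mathfrak a|_{E_\lambda}$ is a Cartan subalgebra of $\mathfrak{sp}(E_\lambda)$.

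Lemma 1(c) now gives condition 1 and shows that $\ker A_\lambda$ is the abelian algebra $\mathfrak h_\lambda$. By Lemma 2(b),(c), $\mathfrak a|_{E_\lambda}=(\operatorname{ad}\mathfrak h_\lambda)|_{E_\lambda}$. Lemma 3 gives condition 2.

**Type.** Take a real $D\in\mathfrak a$ with simple spectrum. If $\lambda$ is real, $D|_{E_\lambda}$ is a real element of $\operatorname{ad}\mathfrak h_\lambda$ with simple spectrum. By Lemma 3, it contributes the type of $d_\lambda\Pi(x)$.

If $\lambda$ is not real, let $c$ be an eigenvalue of $D$ on $E_\lambda$. Then $-c$ also occurs on $E_\lambda$, while $\bar c$ occurs on the different summand $E_{\bar\lambda}$. The spectrum is simple, so $\bar c\ne\pm c$. Thus $E_\lambda\oplus E_{\bar\lambda}$ contributes only complex quadruples. Their number is $\frac12\dim_{\mathbb C}E_\lambda=\frac12\operatorname{rank}_{\mathbb C}A_\lambda$, as required. ∎

## 8. Two complements

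Let $x$ be a non-degenerate singular point, and put $r=\dim W$ and $m=n-r$.

**Integrability near $x$ is automatic.** We did not assume that $\mathcal F|_O$ is complete on a dense set. Near $x$, this follows from non-degeneracy by a standard argument.

Among the real Hamiltonian fields of $\mathcal F|_O$, choose $Y_1,\dots,Y_r$ whose values at $x$ span $W$. Choose also $Z_1,\dots,Z_m$ vanishing at $x$, whose linearizations $T_j$ induce a basis of the Cartan subalgebra. Take a real $v\in W^\omega$ whose class has no zero coordinate in an adapted basis. Then $T_1v,\dots,T_mv$ are independent modulo $W$.

In local coordinates on $O$, the multivector
$$\Omega=Y_1\wedge\dots\wedge Y_r\wedge Z_1\wedge\dots\wedge Z_m$$
therefore vanishes to order exactly $m$ at $\tau=0$ along the line $x+\tau v$. So $\partial_v^m\Omega\ne0$ on a neighbourhood of $x$, and $\Omega$ cannot vanish on any non-empty open subset of that neighbourhood.

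**Any $n$ brackets suffice.** The Casimirs of any $r+|\Lambda|$ of the brackets $P_\nu$, $\nu\in I\setminus\{\alpha\}$, already give the same space $W$ and the same Cartan subalgebra. This number is at most $n$, because each $E_\lambda$ has dimension at least $2$ and so $|\Lambda|\le m$.

To prove the claim, put $L_J=\sum_{\nu\in J}K_\nu$ for finite $J\subset I$. By (1), $P_tL_J=BL_J$ for $t\notin J$. Hence $\dim(K_t\cap L_J)$ is the same for all $t\notin J$. If it equals $k$, then $L_J=L$. Otherwise, adding any further parameter to $J$ enlarges $L_J$. Since $\dim L=k+r$, any $r+1$ of the kernels span $L$. The interpolation in Lemma 2 needs only $|\Lambda|-1$ further poles.

## References

[B] A. V. Bolsinov, *Commutative families of functions related to consistent Poisson brackets*, Acta Appl. Math. 24 (1991), 253–274.

[BI] A. Bolsinov and A. Izosimov, *Singularities of bi-Hamiltonian systems*, Comm. Math. Phys. 331 (2014), 507–543; arXiv:1203.3419. Numbering refers to the arXiv version.

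[BO] A. V. Bolsinov and A. A. Oshemkov, *Bi-Hamiltonian structures and singularities of integrable systems*, Regul. Chaotic Dyn. 14 (2009), 431–454.

[I1] A. Izosimov, *Stability in bi-Hamiltonian systems and multidimensional rigid body*, arXiv:1311.4197.

[I2] A. Izosimov, *Singularities of integrable systems and algebraic curves*, arXiv:1509.08996.

[PY] D. I. Panyushev and O. S. Yakimova, *The argument shift method and maximal commutative subalgebras of Poisson algebras*, arXiv:math/0702583.
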